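\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}

\title[Mapping spaces of Swiss cheese operads: a short proof]{A short proof of Turchin's theorem on mapping spaces of Swiss cheese operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Lift}{\mathrm{Lift}}
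\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Turchin proved that the derived space of maps $\SC_m\to\SC_n$ between Swiss cheese operads is equivalent to that of maps $\E_{m-1}\to\E_{n-1}$ between little discs operads. We give a shorter proof, which includes the truncated case and general targets. Its one geometric step is a vertical translation of configurations in a half-space.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Derived mapping spaces $\Op^h(\E_m,\E_n)$ of little discs operads, and their $k$-truncated versions $\TT_k\Op^h(\E_m,\E_n)$, deloop the Goodwillie-Weiss tower~\cite{GW} for embeddings $D^m\hookrightarrow D^n$ fixed on the boundary and taken modulo immersions~\cite{BW,DT}. When part of the boundary may move, as it does for concordance embeddings, this role is expected to pass to Voronov's Swiss cheese operads~\cite{Voronov}. With that application in view, Turchin~\cite{Turchin} showed that restriction to the boundary color,
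\[
\Op^h(\SC_m,\SC_n)\longrightarrow\Op^h(\E_{m-1},\E_{n-1}),
\]
is a weak equivalence. His is the only proof we know of. Other theorems that recover $\SC_m$ from smaller data are due to Thomas~\cite{Thomas} and to Carmona and \v{S}vraka~\cite{CS}; they are not used below.

Turchin extends a morphism over the Fulton-MacPherson model of $\SC_m$ one component at a time. This leads to a geometric problem. Let $X$ be the compactified configuration space of $j$ points in a half-space. Let $A\subset X$ be the union of all faces but the one where all $j$ points collide. One has to show that $A\subset X$ is an equivalence, and this is the hard part of~\cite{Turchin}. There, both spaces are projected to the compactified configuration space of $\R^m$. The fibers are determined over every stratum, as cubical complexes which are then identified with spaces of subtrees and contracted. The conclusion comes from Smale's Vietoris theorem~\cite{Smale}.

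Our observation is that the strata inside $A$ need not be examined. A finite complex $X$ deformation retracts onto a subcomplex $A$ as soon as the \emph{complement} $X\setminus A$ is a product with a half-line (Lemma~\ref{l:collapse}). This is an elementary variant of Whitehead's collapse through a free face~\cite{Whitehead}, proved with one bump function. In our case vertical translation gives the product structure.

We keep Turchin's reduction to the pair $(X,A)$, and prove it in full with two smaller simplifications. A single tower, ordered by a weight, replaces his double induction and its auxiliary model categories; it treats all $m\geq1$ and $k\leq\infty$ together. The calculus of cubical diagrams is replaced by the computation of a strict limit.

\subsection{Main theorem}\label{ss:main}
Let $\calP$ be a symmetric topological operad with colors $1$ and $2$. As in~\cite{Turchin}, $\calP(i,j)_r$ is the component with output color $r$ that has $i$ inputs colored $1$ and $j$ inputs colored $2$, and $\calP_1$ is the one-colored operad $\calP(\bullet,0)_1$. We call $\calP$ \emph{reduced} if each $\calP(0,0)_r$ is a point $*$. Inputs can then be \emph{forgotten} by composing with $*$. The value $k=\infty$ will stand for no truncation.

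\begin{mainthm}[Turchin]\label{thm}
Let $m\geq1$ and $1\leq k\leq\infty$. If $\calP$ is appropriate, then restriction to the first color is a weak equivalence
\begin{equation}\label{eq:main}
\TT_k\Op^h(\SC_m,\calP)\xrightarrow{\ \simeq\ }\TT_k\Op^h(\E_{m-1},\calP_1).
\end{equation}
\end{mainthm}

\begin{definition}\label{d:appr}
A reduced two-colored operad $\calP$ is \emph{appropriate} when the following maps are weak equivalences:
\begin{itemize}
\item[(a)] $\calP(0,1)_1\to *$;
\item[(b)] the forgetful maps $\calP(i,j)_1\to\calP(i,0)_1\times\calP(0,j)_1$, for $i,j\geq1$;
\item[(c)] the compositions $\calP(0,1)_1\times\calP(0,j)_2\to\calP(0,j)_1$, for $j\geq1$.
\end{itemize}
\end{definition}

The examples of interest are $\SC_n$ and its rationalization.

\begin{remark}\label{r:j1}
In~\cite{Turchin}, condition (c) is written for $j\geq2$. The case $j=1$, which given (a) says that $\calP(0,1)_2\simeq *$, is nevertheless used there when matching objects are compared. Including it loses nothing, and it cannot be omitted.

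Indeed, for $k=1$ our proof uses only (a). Let $k\geq2$, assume (c) only for $j\geq 2$, and suppose that the source of~\eqref{eq:main} is nonempty. With the models of Section~\ref{s:prelim}, a point of the source gives $y\in\calP(0,2)_2$ with $y\circ_2*=\id$. The map $\calP(0,1)_2\to\calP(0,2)_2$, $g\mapsto g\circ_1y$, then has a left inverse. For $x\in\calP(0,1)_1$, its composite with the weak equivalence $x\circ_1-$ is $g\mapsto(x\circ_1g)\circ_1y$, which factors through $\calP(0,1)_1\simeq *$. Hence $\calP(0,1)_2\simeq *$ automatically.

On the other hand, take the operad all of whose components are points, and adjoin a new identity of color $2$. Then (a), (b), and (c) for $j\geq2$ hold, but $\calP(0,1)_2$ has two elements. So for $k\geq2$ the source of~\eqref{eq:main} is empty, while the target is a point.
\end{remark}

\begin{remark}\label{r:m1}
For $m=1$ the components $\SC_1(i,j)_1$ with $i\geq2$ are empty, and the proof below uses (b) only for $i=1$. It thus also gives the refinement of this case noted in~\cite{Turchin}.
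\end{remark}

\section{Preliminaries}\label{s:prelim}

\subsection{The Fulton-MacPherson model}\label{ss:FM}
We recall the usual compactified models~\cite{GJ,Kontsevich,Sinha,Voronov,Will}. Consider configurations of $j\geq2$ distinct points in $\R^m$, up to translation and dilation. They embed in a product of spheres and intervals by means of the directions and ratios
\[
\frac{x_a-x_b}{|x_a-x_b|}\in S^{m-1},\qquad \frac{|x_a-x_b|}{|x_a-x_c|}\in[0,\infty],
\]
and $\F_m(j)$ is the closure of the image.

For $i+2j\geq2$, consider next the configurations of $i$ points on the hyperplane $H=\R^{m-1}\times\{0\}$ and $j$ points above it, up to horizontal translation and dilation. Adding the mirror images $\bar x_a$ of the latter $j$ points embeds this space in $\F_m(i+2j)$. Its closure is $\FS_m(i,j)_1$. In particular $\FS_m(0,1)_1$ is a single point, which we call $\iota$. One sets $\FS_m(0,j)_2=\F_m(j)$ for $j\geq 2$, and $\FS_m(i,j)_2=\emptyset$ for $i\geq1$. The four remaining components are points, namely the two constants and the two identities. We call these four \emph{trivial}.

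Inserting infinitesimal configurations and forgetting points make $\FS_m$ a reduced operad. It is a model of $\SC_m$, and $(\FS_m)_1=\F_{m-1}$ is a model of $\E_{m-1}$. We use its two basic properties.
\begin{itemize}
\item[(F1)] Each nontrivial component is a compact semi-algebraic manifold with corners. Its interior is the uncompactified space, and $\Sigma_i\times\Sigma_j$ acts freely on the whole component. By triangulation, it is a finite free equivariant CW complex in which invariant unions of faces are subcomplexes.
\item[(F2)] The faces are, up to relabeling, the images of the compositions $\circ_a$ of two nontrivial components. Every nontrivial operation is uniquely a composite, along a tree, of interior points of nontrivial components.
\end{itemize}

\subsection{Homotopy setting}\label{ss:htpy}
Spaces are compactly generated and fibrations are Serre fibrations. A \emph{cube} $Q$ is a contravariant functor from the subsets of a finite set to spaces. Its \emph{matching maps} are $Q(S)\to\MM Q(S)=\lim_{S'\subsetneq S}Q(S')$, and $Q$ is \emph{fibrant} if they are all fibrations. Forgetting inputs makes each component of a reduced operad $\calP$ the initial vertex of a cube, so we have matching maps $\calP(i,j)_r\to\MM\calP(i,j)_r$.

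As in~\cite{Turchin}, derived mapping spaces are taken in the Reedy model structure on reduced operads, or on their truncations to arities $i+j\leq k$; see~\cite[Sections~II.8.3--II.8.4]{Fresse} and~\cite{FTW} for the one-colored case. An operad is fibrant when its matching maps are fibrations. The operads $\FS_m$ and $\F_{m-1}$, and their truncations, are cofibrant. Definition~\ref{d:appr} is invariant under weak equivalence, so \emph{we assume from now on that $\calP$ is fibrant}. Then $\calP_1$ is fibrant too, and~\eqref{eq:main} is the restriction map between spaces of strict morphisms
\begin{equation}\label{eq:strict}
\TT_k\Op(\FS_m,\calP)\longrightarrow\TT_k\Op(\F_{m-1},\calP_1).
\end{equation}

We need two textbook facts; see for instance~\cite{Hirschhorn}.
\begin{itemize}
\item[(H1)] A vertexwise weak equivalence of fibrant cubes induces weak equivalences of matching objects.
\item[(H2)] Let $G$ be a finite group, $(X,A)$ a free $G$-CW pair, and $p\colon E\to M$ a $G$-map which is a fibration. Then
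\begin{equation}\label{eq:corner}
\Map_G(X,E)\longrightarrow\Map_G(A,E)\times_{\Map_G(A,M)}\Map_G(X,M)
\end{equation}
is a fibration. It is a trivial fibration if $p$ or $A\subset X$ is a weak equivalence of underlying spaces.
\end{itemize}
A fiber of~\eqref{eq:corner} is the space of equivariant lifts in a given square. We denote it by $\Lift(X,A;p)$. Suppose that an equivariant map of fibrations $p\to p'$ is a weak equivalence on total spaces and on bases. It induces weak equivalences on the source and the target of~\eqref{eq:corner}, the target being a homotopy pullback. Hence it induces weak equivalences on spaces of lifts.

\section{Proof of Theorem~\ref{thm}}\label{s:proof}

Give the elements of $\FS_m(i,j)_r$ the \emph{weight} $w=i+2j$. Forgetting an input lowers the weight. If $u$ and $v$ are nontrivial and $v$ has output color $r$, then
\[
w(u\circ_av)=w(u)+w(v)-r.
\]
This exceeds both $w(u)$ and $w(v)$, with one exception: $\iota\circ_1y$ has the same weight as $y\in\F_m(j)$.

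List the pairs $(i,j)$ with $j\geq1$ and $i+j\leq k$ in order of nondecreasing weight. The first is $(0,1)$. Let $B_n$ be the space of \emph{partial morphisms} to $\calP$ defined on the trivial components, on $\F_{m-1}$ in arities $\leq k$, and on the components $\FS_m(i,j)_r$ of the first $n$ pairs. By this we mean families $\phi$ of equivariant maps that preserve identities and satisfy $\phi(u\circ_av)=\phi(u)\circ_a\phi(v)$ whenever all three values are defined. The map~\eqref{eq:strict} is the projection $\lim_nB_n\to B_0$. So it suffices to show that each $B_n\to B_{n-1}$ is a fibration with weakly contractible fibers.

Let $(i,j)$ be the $n$th pair and let $\phi\in B_{n-1}$. If $i=0$ and $j\geq2$, we have to extend $\phi$ first to $\FS_m(0,j)_2$ and then to $\FS_m(0,j)_1$. Otherwise we only have to extend it to $\FS_m(i,j)_1$. When we reach a component $C=\FS_m(i,j)_r$, the weight count shows that $\phi$ is already defined on the factors of all faces of $C$, and on everything obtained from $C$ by forgetting inputs. This prescribes the horizontal arrows in the square
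\begin{equation}\label{eq:square}
\begin{tikzcd}
\partial C\ar[r]\ar[d,hook]&\calP(i,j)_r\ar[d,two heads,"p_r"]\\
C\ar[r]\ar[ur,dashed]&\MM\calP(i,j)_r.
\end{tikzcd}
\end{equation}
The top arrow $u\circ_av\mapsto\phi(u)\circ_a\phi(v)$ is well defined by (F2). The square commutes because forgetting inputs of $u\circ_av$ amounts to forgetting inputs of $u$ and $v$. Apart from compositions with identities, any other relation involving $C$ also involves a later component. Thus the extensions of $\phi$ to $C$ are exactly the equivariant lifts in~\eqref{eq:square}.

It follows that $B_n\to B_{n-1}$ is a base change of a map~\eqref{eq:corner}, or a composite of two such, and so it is a fibration. When there is only one component to add, its fibers are weakly contractible by (H2) and the next lemma.

\begin{lemma}\label{l:mixed}
The matching map $\calP(i,j)_1\to\MM\calP(i,j)_1$ is a weak equivalence if $(i,j)=(0,1)$ or $i,j\geq1$.
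\end{lemma}

\begin{proof}
The first case is condition (a). In the second, index the vertices of the cube by pairs $(S,T)$ of sets of inputs of the two colors. By (b), the map of cubes
\[
\calP(S,T)_1\longrightarrow Q(S,T):=\calP(S,\emptyset)_1\times\calP(\emptyset,T)_1
\]
is a vertexwise weak equivalence. If $S$ or $T$ is empty, the matching map of $Q$ at $(S,T)$ is that of $\calP$. Otherwise it is a homeomorphism, whose inverse reads off the entries of a compatible family at $(S,\emptyset)$ and $(\emptyset,T)$. So $Q$ is fibrant, and (H1) identifies our matching map, up to weak equivalence, with a homeomorphism.
\end{proof}

There remain the pairs $(0,j)$ with $j\geq2$. Put $X=\FS_m(0,j)_1$ and $Y=\F_m(j)$. Identify $Y$ with the face $\iota\circ_1Y$ of $X$, and let $A$ be the union of the other faces. By (F2),
\[
\partial X=A\cup Y,\qquad A\cap Y=\partial Y.
\]

\begin{proposition}\label{p:retract}
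The space $X$ deformation retracts onto $A$.
\end{proposition}

The proof is in Section~\ref{s:collapse}. Let $x=\phi(\iota)$. A point of the fiber of $B_n\to B_{n-1}$ over $\phi$ is a lift $f$ on $Y$, together with a lift on $X$ which is prescribed by $\phi$ on $A$ and equals $x\circ_1f$ on $Y$. In other words, the fiber is the pullback of
\[
\Lift(Y,\partial Y;p_2)\xrightarrow{\ x\circ_1-\ }\Lift(Y,\partial Y;p_1)\xleftarrow{\ \text{restriction}\ }\Lift(X,A;p_1).
\]
By (a) and (c), the map of cubes $x\circ_1-\colon\calP(0,\bullet)_2\to\calP(0,\bullet)_1$ is a vertexwise weak equivalence. By (H1), the induced map $p_2\to p_1$ is a weak equivalence on total spaces and on bases, so the left arrow is a weak equivalence. The right arrow is a fibration, being a base change of~\eqref{eq:corner} for the pair $(X,\partial X)$. The pullback is therefore weakly equivalent to $\Lift(X,A;p_1)$, which is weakly contractible by Proposition~\ref{p:retract} and (H2). This proves Theorem~\ref{thm}.\qed

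\section{Proof of Proposition~\ref{p:retract}}\label{s:collapse}

\begin{lemma}\label{l:collapse}
Let $(X,A)$ be a finite CW pair such that $X\setminus A$ is homeomorphic to $Z\times[0,\infty)$ for some space $Z$. Then $X$ deformation retracts onto $A$.
\end{lemma}

\begin{proof}
As for any CW pair, there are an open set $U\supset A$ and a homotopy $g_t\colon X\to X$, fixed on $A$, with $g_0=\id$ and $g_1(U)\subset A$. The compact set $X\setminus U$ lies in $K\times[0,R)$ for some compact $K\subset Z$ and some $R>0$. Since $Z$ is locally compact Hausdorff, there is a compactly supported continuous function $\beta\colon Z\to[0,R]$ equal to $R$ on $K$. Put
\[
h_t(z,s)=\bigl(z,\max\{s,t\beta(z)\}\bigr),\qquad 0\leq t\leq1.
\]
This homotopy is the identity outside a compact subset of $X\setminus A$, so it extends by the identity to $X$. The image of $h_1$ misses $K\times[0,R)$ and hence lies in $U$. Thus $g_t\circ h_t$ is a deformation retraction onto~$A$.
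\end{proof}

For the pair of Proposition~\ref{p:retract}, the complement $X\setminus A$ is the union of the interior $X^\circ$ and the open face $Y^\circ$. We check that it is homeomorphic to $Y^\circ\times[0,\infty)$. Consider the map
\[
(\pi,s)\colon X\longrightarrow Y\times[0,\infty],\qquad s=\max_{a\neq b}\frac{|x_a-x_b|}{|x_a-\bar x_a|},
\]
where $\pi$ forgets the mirror points. It is continuous by the definition of the compactifications. (The projection $\pi$ and a similar height function appear in~\cite[Section~4]{Turchin}.)
\begin{itemize}
\item On the face $Y$ it is the map $y\mapsto(y,0)$.
\item It sends $X^\circ$ bijectively to $Y^\circ\times(0,\infty)$. Indeed, the points of $X^\circ$ over a given $y\in Y^\circ$ are the vertical translates of one configuration that lie above $H$. As the height of the lowest point grows from $0$ to $\infty$, the function $s$ decreases strictly from $\infty$ to $0$.
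\item It sends $A$ to the complement of $Y^\circ\times[0,\infty)$. Indeed, on a face other than $Y$, a proper subset of the points either collides above $H$, and then $\pi\in\partial Y$, or converges to a point of $H$, and then $s=\infty$.
\end{itemize}
So $X\setminus A$ is the full preimage of $Y^\circ\times[0,\infty)$, and is mapped onto it bijectively. A map of compact Hausdorff spaces is closed, and it remains closed when restricted over any subspace of the target. Hence this bijection is a homeomorphism, and Lemma~\ref{l:collapse} applies.\qed

\begin{example}
For $m=1$ and $j=3$, each connected component of $X$ is a pentagon, four of whose sides lie in $A$. The map $(\pi,s)$ sends it onto a square and contracts one of these four sides to a corner. For larger $m$ and $j$, the sets contracted by $(\pi,s)$ become more complicated. They always lie in $A$, near which the homotopy $h_t$ is the identity.
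\end{example}

\end{document}
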